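\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\def\CM{\mathbb{C}} \def\ZM{\mathbb{Z}}
\def\BC{\mathcal{B}} \def\CC{\mathcal{C}} \def\DC{\mathcal{D}}
\def\FC{\mathcal{F}} \def\HC{\mathcal{H}} \def\LC{\mathcal{L}}
\def\PC{\mathcal{P}} \def\SC{\mathcal{S}} \def\TC{\mathcal{T}}
\def\VC{\mathcal{V}}
\def\unb{\mathbf{1}} \def\e{\varepsilon} \def\l{\lambda} \def\L{\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title{Stable categories do not determine finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

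\begin{abstract}
A finite dimensional Hopf algebra is determined, up to gauge equivalence, by its
monoidal derived category. We show that a finite tensor category is not determined
by its monoidal stable category, even over $\CM$ and in the absence of simple
projective objects. We construct a monoidal triangle equivalence between the stable
categories of an exterior algebra in the Verlinde category of $\mathfrak{gl}_{n+1}$
and of a symmetric algebra in the Verlinde category of $\mathfrak{gl}_n$. For $n=1$,
it relates a generalized Taft algebra to a tensor category of irrational
Frobenius--Perron dimension.
\end{abstract}

\maketitle

The stable category of a finite tensor category is triangulated and monoidal, and
one would like to know how much of the tensor category it retains. For derived
categories, Xu and Zheng~\cite{XZ} proved that a monoidal triangle equivalence
forces two finite dimensional Hopf algebras to be gauge equivalent (see~\cite{Yu}
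for extensions to tensor categories). For stable categories, Xu and Liu~\cite{XL}
obtained reconstruction theorems when the equivalence comes from an exact monoidal
functor. For instance, such a functor is an equivalence if it relates Hopf algebras
of the same dimension with no simple projective module \cite[Corollary~3.9]{XL}.

This leaves open the reconstruction problem for arbitrary monoidal stable
equivalences. Two restrictions are needed to avoid easy answers. Simple projective
objects should be excluded, since they vanish in the stable category. Positive
characteristic should be excluded too: in characteristic $2$, the group schemes
$\ZM/2\ZM$ and $\alpha_2$ both have the category of vector spaces as stable category.

We show that the answer is still negative under these restrictions. For
$1\le n\le h-3$, we construct a monoidal stable equivalence between modules over an
exterior algebra in the Verlinde category of $\mathfrak{gl}_{n+1}$ and modules over
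a symmetric algebra in that of $\mathfrak{gl}_n$, both at $q=e^{\pi\sqrt{-1}/h}$
(Theorem~\ref{theo:main}). Consequently, the monoidal stable category determines
neither the Frobenius--Perron dimension, nor the Morita class, nor the existence of
a fiber functor (Corollary~\ref{coro:taft}).

The equivalence is a root of unity version of the Bernstein--Gelfand--Gelfand
correspondence~\cite{BGG} for equivariant sheaves on $\mathbb{P}^n$. If tensor
products are forgotten, the case $n=1$ is a covering of the stable equivalence
between a Brauer line and a Brauer star~\cite{GR}, and the general case should be
compared with the duality for higher Auslander algebras of type~$A$~\cite{DJW}.
Symmetric and exterior algebras in Verlinde categories were studied by
Cooper~\cite{Co} and Etingof~\cite{Et} as almost Koszul algebras~\cite{BBK}.
Rebuilding an abelian category from objects of a stable category is the theme
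of~\cite{RR}, and our way of doing it is a variant of the use of filtered objects
in~\cite{BBD,Po}.

\medskip

Section~\ref{sec:verlinde} defines the two tensor categories. In
Section~\ref{sec:parabolic}, we map the Verlinde category of $\mathfrak{gl}_{n+1}$
to the stable category of a parabolic subalgebra and compute the stable cohomology
of the objects obtained. These objects are regraded in Section~\ref{sec:regrading}.
In Section~\ref{sec:heart}, we show that they generate an abelian category inside a
category of deformations, and we identify it with modules over the exterior
algebra. The equivalence is deduced in Section~\ref{sec:comparison}. The general
categorical facts that we use are gathered in Appendix~\ref{sec:appendix}.

\section{Verlinde categories}\label{sec:verlinde}

All categories and functors are $\CM$-linear. We fix integers $n\ge 1$ and
$\ell\ge 2$, and we set
$$m=n+1,\qquad h=m+\ell,\qquad q=e^{\pi\sqrt{-1}/h},\qquad
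[x]=\frac{q^x-q^{-x}}{q-q^{-1}}.$$

\subsection{Tilting modules}
Let $r\in\{n,m\}$. We denote by $U_r$ Lusztig's quantum group of $\mathfrak{gl}_r$
at $q$, with
$$\Delta(E_i)=E_i\otimes 1+K_{\alpha_i}\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_{\alpha_i}^{-1}+1\otimes F_i.$$
Modules are finite dimensional, with weights in $\ZM^r=\bigoplus_i\ZM\e_i$. The
\emph{degree} of a weight is the sum of its coordinates. The braiding $c$ is
normalized so that, for $x$ and $y$ of weights $\mu$ and $\nu$,
\begin{equation}\label{eq:braiding}
c(x\otimes y)=q^{(\mu,\nu)}\,y\otimes x
\end{equation}
whenever $x$ is a lowest weight vector or $y$ is a highest weight vector.

Let $V_r$ be the natural module. Let $\TC_r$ be the category of direct summands of
sums of tensor products of copies of $V_r$ and $V_r^*$. A dominant weight $\l$ is
\emph{in the alcove} if $\l_1-\l_r\le h-r$, and \emph{on the wall} if
$\l_1-\l_r=h-r+1$. The following facts are classical~\cite{AP}.
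\begin{itemize}
\item[(T1)] If $\l$ is in the alcove or on the wall, the Weyl module $L(\l)$ is
simple and lies in $\TC_r$.
\item[(T2)] If $\l$ is in the alcove, then $V_r\otimes L(\l)\simeq\bigoplus L(\l+\e_i)$
and $V_r^*\otimes L(\l)\simeq\bigoplus L(\l-\e_i)$, where only dominant weights are kept.
\item[(T3)] The indecomposable objects of $\TC_r$ of non-zero quantum dimension are
the $L(\l)$ with $\l$ in the alcove. These dimensions are positive.
\end{itemize}
The \emph{Verlinde category} $\VC_r$ is the quotient of $\TC_r$ by the negligible
morphisms. It is semisimple, braided and graded by the degree. Its simple objects
are the $L(\l)$ with $\l$ in the alcove.

\subsection{Symmetric and exterior powers}\label{sub:powers}
The Hecke algebra of the symmetric group on $j$ letters acts on $V_r^{\otimes j}$
through $c$, and it is semisimple if $j<h$. Its two one-dimensional representations
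then cut out direct summands $S^jV_r$ and $\L^jV_r$. The braiding acts by $q$ on
$S^2V_r$ and by $-q^{-1}$ on $\L^2V_r$. In $\VC_r$, the objects $\L^rV_r$ and
$S^{h-r}V_r$ are invertible, and $S^jV_r=0$ for $h-r<j<h$.

For $0<d<h$, the Koszul complex
\begin{equation}\label{eq:koszul}
0\to\L^dV_r\to V_r\otimes\L^{d-1}V_r\to\cdots\to S^{d-1}V_r\otimes V_r\to S^dV_r\to 0
\end{equation}
is split exact~\cite{Gu}, so it remains exact in $\VC_r$. All of this applies to
$V_r^*$ as well.

\subsection{Two finite tensor categories}\label{sub:two}
We write $V=V_m$ and $W=V_n$. If $N$ is a positive multiple of $2h$, both braidings
with $(\L^rV_r)^{\otimes N}$ are the flip. We denote by $\VC_r(N)$ the orbit
category of $\VC_r$ under this object (\S\ref{sub:orbit}). It is a braided fusion
category, in which degrees are defined modulo $rN$.

We endow $V$ with the half-braiding
$$\sigma_L=(-q)^{\deg L}\,c_{L,V}^{-1}:V\otimes L\longrightarrow L\otimes V.$$
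It acts by $-1$ on $S^2V$, so $S^2V$ is primitive in the tensor algebra $T(V)$.
Hence
$$\L=T(V)/(S^2V)=\bigoplus_{j=0}^m\L^jV$$
is a Hopf algebra in the Drinfeld center of $\VC_m(N)$. We denote by $\CC(N)$ the
category of $\L$-modules in $\VC_m(N)$.

Similarly, let $N'$ be a positive multiple of $2h$, and endow $W^*$ with the
half-braiding $q^{-\deg M}c_{W^*,M}$. It acts by $q^2$ on $S^2W^*$ and by $-1$ on
$\L^2W^*$. We obtain a Hopf algebra
$$S=\bigoplus_{j=0}^{\ell+1}S^jW^*.$$
It is the quotient of $T(W^*)$ by the primitive object $\L^2W^*$ if $n\ge 2$, and by
the primitive object $(W^*)^{\otimes h}$ if $n=1$. We denote by $\BC(N')$ the
category of $S$-modules in $\VC_n(N')$.

By \S\ref{sub:modules}, $\CC(N)$ and $\BC(N')$ are finite tensor categories with no
simple projective object.

\section{Restriction to a parabolic subalgebra}\label{sec:parabolic}

\subsection{The category $\PC$}
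Consider the Levi subalgebra of $U_m$ of type $\mathfrak{gl}_1\times\mathfrak{gl}_n$
obtained by omitting $E_1$ and $F_1$. Let $\LC$ be its Verlinde category. It is the
product of $\VC_n$ and of the pointed category generated by the one-dimensional
module $t$ of weight $\e_1$, and it is graded by the total degree. The restriction
of $V$ is $t\oplus W$.

Under the adjoint action of the Levi subalgebra, $E_1$ generates a submodule
$Y\simeq t\otimes W^*$ of $U_m$, of degree $0$, with lowest weight vector $E_1$. We
endow $Y$ with the half-braiding $c_{Y,-}$ of $\LC$. As in \S\ref{sub:two}, we
obtain a Hopf algebra $B=\bigoplus_{j=0}^{\ell+1}S^jY$. We denote by $\PC$ the
category of $B$-modules in $\LC$. It is graded by the degree, and its simple
objects are those of $\LC$.

The action of $Y$ on a $U_m$-module kills $\L^2Y$ and $E_1^h$. Its action on a
tensor product is given by formula~\eqref{eq:tensor}. This is the usual description
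of the parabolic subalgebra as a bosonization~\cite{Gr}; for the generator $E_1$ of
$Y$, it is immediate from~\eqref{eq:braiding}. So restriction followed by
semisimplification is a monoidal functor
$$R:\TC_m\longrightarrow\PC.$$
The highest weight vector of $V$ gives a morphism $e:t\to R(V)$, with cokernel $W$.

For $M\in\PC$ homogeneous, set
$$\beta_M=q^{-\deg M}c_{M,t}:M\otimes t\longrightarrow t\otimes M.$$
This map is $B$-linear, by naturality of $c$. It makes $t$ a central object of
$\PC$, and $\beta_t$ is the identity. We always use this central structure on $t$.
By~\eqref{eq:braiding}, for $L\in\TC_m$ homogeneous,
\begin{equation}\label{eq:e}
R(c_{L,V})\circ(1\otimes e)=q^{\deg L}\,(e\otimes 1)\circ\beta_{R(L)}.
\end{equation}

\subsection{Branching}
A weight $\mu\in\ZM^n$ \emph{interlaces} $\l\in\ZM^m$ if
$\l_s\ge\mu_s\ge\l_{s+1}$ for $1\le s\le n$.

\begin{lem}\label{lem:branching}
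Let $\l\in\ZM^m$ be in the alcove or on the wall. As an object of $\LC$, the module
$R(L(\l))$ is the direct sum of pairwise non-isomorphic simple objects $L_\mu$,
where $\mu$ interlaces $\l$ and $L_\mu$ has highest weight $\mu$ for
$\mathfrak{gl}_n$. The component $Y\otimes L_\mu\to L_{\mu'}$ of the action is
non-zero if and only if $\mu'$ is obtained from $\mu$ by decreasing one coordinate
by $1$.
\end{lem}

\begin{proof}
We use Jimbo's formulas for the Gelfand--Tsetlin basis (\cite{Ji},
\cite[\S7.3]{KS}). Consider two patterns that differ by $1$ in a single entry. The
square of the corresponding matrix coefficient of a Chevalley generator is, up to
sign, a ratio of products of quantum integers $[x]$ with
$$0<|x|\le\l_1-\l_m+m-2\le h-1.$$
So the formulas specialize at $q$, and these coefficients remain non-zero. The
divided powers of order at least $h$ act by zero, since $\l_1-\l_m<h$. The
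specialized module has the character of the simple module $L(\l)$, hence is
isomorphic to it.

This proves the statement before semisimplification. If $\mu$ interlaces $\l$, then
$\mu_1-\mu_n\le\ell+1=h-n$, so $\mu$ is in the alcove. By (T2), a non-zero map
$Y\otimes L_\mu\to L_{\mu'}$ is a split surjection, so it remains non-zero in $\LC$.
\end{proof}

For instance, there are exact sequences in $\PC$
\begin{equation}\label{eq:exterior}
0\to t\otimes\L^{i-1}W\to R(\L^iV)\to\L^iW\to 0\qquad(1\le i\le m).
\end{equation}

\begin{coro}\label{coro:symmetric}
For $0\le j\le\ell+1$, the module $R(S^jV)$ is uniserial of length $j+1$, with socle
$t^j$ and top $S^jW$. The module $R(S^{\ell+1}V)$ is projective, and
$t\otimes R(S^\ell V)\simeq(S^{\ell+1}W)[-1]$ in $\stab\PC$.
\end{coro}

\begin{proof}
The first assertion is a special case of Lemma~\ref{lem:branching}. The injective
hull of $t^{\ell+1}$ is dual to $B\otimes t^{-\ell-1}$, so it has length $\ell+2$.
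It is therefore equal to $R(S^{\ell+1}V)$. The module $t\otimes R(S^\ell V)$ has the
same socle and has length $\ell+1$, so it embeds as the radical of $R(S^{\ell+1}V)$.
\end{proof}

\subsection{Negligible modules}
For $n=1$, the next functor is similar to the one defined in~\cite[\S5]{BR} on a
quotient of the category of modules over the double of the Taft algebra.

\begin{prop}\label{prop:negligible}
The functor $R$ induces a monoidal functor $\VC_m\to\stab\PC$, still denoted by $R$.
\end{prop}

\begin{proof}
Let $\mathcal I$ be the class of objects $T$ of $\TC_m$ such that $R(T)$ is
projective. It is a tensor ideal closed under direct summands, and it contains
$S^{\ell+1}V$.

We first show that $L(\l)\in\mathcal I$ if $\l$ is on the wall. We may assume that
$\l_m=0$. Then $\l$ is obtained from $(\ell+1)\e_1$ by steps $\nu\mapsto\nu+\e_i$
between weights on the wall, with $1<i<m$. The Weyl factors of $V\otimes L(\nu)$
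have highest weights among the $\nu+\e_j$. The weight $\nu+\e_1$ is linked to
$\nu+\e_m$, and the weights $\nu+\e_j$ with $j>1$ lie in a fundamental domain for
the dot action of the affine Weyl group. By the linkage principle, $L(\nu+\e_i)$ is
a direct summand of $V\otimes L(\nu)$. So $L(\l)\in\mathcal I$.

By (T2) and induction, every tensor product of copies of $V$ and $V^*$ is the direct
sum of an object of $\mathcal I$ and of modules $L(\l)$ with $\l$ in the alcove.
Hence $\mathcal I$ contains all indecomposable objects of dimension $0$. By (T1) and
(T3), every negligible morphism factors through a sum of such objects.
\end{proof}

\subsection{Periodicity}
We consider the invertible objects
$$D=\L^mV\qquad\text{and}\qquad J=S^\ell V\otimes D$$
of $\VC_m$. They have degrees $m$ and $h$. The resolution below is the analogue of
those in~\cite[\S5]{Et}.

\begin{lem}\label{lem:period}
There is an exact sequence in $\PC$
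\begin{equation}\label{eq:resolution}
0\to S^{\ell+1}Y\otimes\L^nY\to B\otimes\L^nY\to\cdots\to B\otimes Y\to B\to\unb\to 0.
\end{equation}
In $\stab\PC$, we have
$$R(J)\simeq t^h[n]\qquad\text{and}\qquad
R(D)[-m]\simeq t^{h+1}\otimes(S^{\ell+1}W)^{-1}.$$
\end{lem}

\begin{proof}
Grade the Koszul complex $B\otimes\L^\bullet Y$ by the number $d$ of factors $Y$, so
that $0\le d\le h$. For $0<d<h$, its component is exact by~\eqref{eq:koszul}. The
components $d=0$ and $d=h$ have one term each. This gives~\eqref{eq:resolution}.

Let $I=S^{\ell+1}W\otimes\L^nW$. By~\eqref{eq:resolution}, we have
$\unb[-m]\simeq t^h\otimes I^{-1}$. Since $R(D)=t\otimes\L^nW$, the formula for
$R(D)[-m]$ follows. By Corollary~\ref{coro:symmetric}, we have
$R(J)\simeq I[-1]\simeq t^h[m-1]$.
\end{proof}

\subsection{Stable cohomology}
For $L\in\VC_m$ homogeneous and $i\in\ZM$, we set
$$H^i(L)=\sHom_\PC(t^{\deg L},R(L)[i]).$$

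\begin{prop}\label{prop:cohomology}
Let $L\in\VC_m$ be simple. If $L\simeq S^aV\otimes J^r$ and $i=-rn$ for some
$0\le a\le\ell$ and $r\in\ZM$, then $\dim H^i(L)=1$. Otherwise, $H^i(L)=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:period}, we have $H^i(L\otimes J)\simeq H^{i+n}(L)$. So we may
assume that $0\le i<n$. Write $L=L(\l)$ and $d=\deg L$.

Assume first that $i=0$. The weight $0$ interlaces $\l$ if and only if
$\l=(a,0,\dots,0,-b)$ with $a,b\ge 0$. By Lemma~\ref{lem:branching}, the
corresponding summand $t^d$ is a submodule if and only if $b=0$, that is,
$L=S^aV$ with $a\le\ell$. The inclusion $t^a\to R(S^aV)$ is stably non-zero.
Otherwise it would extend to the injective hull of $t^a$, which would then embed in
$R(S^aV)$. This is impossible, since $\ell+2>a+1$.

Assume now that $0<i<n$. By~\eqref{eq:resolution}, $H^i(L)$ is the cohomology of a
complex with terms
$$C^j=\Hom_\LC(\L^jY\otimes t^d,R(L))\qquad(0\le j\le n).$$
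Let $\mu^j=(0,\dots,0,-1,\dots,-1)$, with $j$ entries equal to $-1$. By
Lemma~\ref{lem:branching}, $C^j$ has dimension $1$ if $\mu^j$ interlaces $\l$, and
vanishes otherwise. If $C^j$ and $C^{j+1}$ are both non-zero, the action
$Y\otimes L_{\mu^j}\to L_{\mu^{j+1}}$ is a non-zero multiple of the projection onto
the summand $\L^{j+1}Y\otimes t^d$. So the differential $C^j\to C^{j+1}$ is then
bijective.

Suppose that $C^i\ne0$. Then $\l_{n-i+1}\in\{0,-1\}$. In the first case,
$\mu^{i-1}$ interlaces $\l$. In the second case, $\mu^{i+1}$ does. In both cases,
$H^i(L)=0$.
\end{proof}

\section{Regrading}\label{sec:regrading}

\subsection{The functor $G$}
For $L\in\VC_m$ homogeneous, we set
$$G(L)=R(L)[-\deg L].$$
The central structure of $\unb[1]$ (\S\ref{sub:modules}) makes
$G:\VC_m\to\stab\PC$ a monoidal functor.

Write $i\in\ZM$ as $i=a+r(\ell+1)$ with $0\le a\le\ell$, and set
$$Z_i=S^aV\otimes J^r,\qquad w(i)=\deg Z_i=a+rh.$$
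Note that
\begin{equation}\label{eq:positivity}
w(i)\ge 0\iff i\ge 0.
\end{equation}
Since $\ell\ge2$, we have $Z_i=S^iV$ and $w(i)=i$ for $i\in\{0,1,2\}$. As
$i-w(i)=-rn$, Proposition~\ref{prop:cohomology} provides a non-zero morphism
$$\eta_i:\unb\longrightarrow t^{-w(i)}\otimes G(Z_i)[i],$$
unique up to a scalar. We take for $\eta_0$ the identity and for $\eta_1$ the
morphism defined by~$e$.

\begin{prop}\label{prop:hom}
Let $L,L'\in\VC_m$ and $i,j\in\ZM$. The space $\sHom(G(L),t^{-j}\otimes G(L')[i])$
vanishes unless $j=w(i)$. If $j=w(i)$, the map $f\mapsto G(f)\circ(\eta_i\otimes 1)$
is an isomorphism from $\Hom(Z_i\otimes L,L')$ onto this space. In particular, $G$
is fully faithful.
\end{prop}

\begin{proof}
By rigidity and semisimplicity, we may assume that $L=\unb$ and that $L'$ is
simple. The space vanishes unless $j=\deg L'$, and it is then $H^{i-j}(L')$. We
conclude by Proposition~\ref{prop:cohomology}.
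\end{proof}

We need two more properties of $\eta_1$. First, $e\otimes e$ is the inclusion of the
socle of $R(S^2V)$. Therefore, up to a fixed non-zero scalar:
\begin{equation}\label{eq:product}
\parbox{0.8\textwidth}{\it the composite of the degree $1$ classes attached to
$a:V\otimes L\to L''$ and $a':V\otimes L''\to L'$ is the degree $2$ class attached
to the restriction of $a'\circ(1\otimes a)$ to $S^2V\otimes L$.}
\end{equation}
Next, let $z=t^{-1}[1]$, so that $\eta_1:\unb\to z\otimes G(V)$. Let
$\gamma_X:X\otimes z\to z\otimes X$ be the central structure of $z$. Then
\begin{equation}\label{eq:sigma}
(\gamma_{G(L)}\otimes 1)\circ(1\otimes\eta_1)
=(1\otimes G(\sigma_L))\circ(\eta_1\otimes 1),
\end{equation}
as morphisms $G(L)\to z\otimes G(L)\otimes G(V)$. Indeed, \eqref{eq:e} gives the
factor $q^{\deg L}c_{L,V}^{-1}$. Moving $\unb[1]$ across $\unb[-\deg L]$ gives the
sign $(-1)^{\deg L}$.

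\subsection{Finite quotients}
Up to twisting by $\L^nW$, the category $\VC_n$ has finitely many simple objects. So
some power of $S^{\ell+1}W$ is a power of $\L^nW$. By Lemma~\ref{lem:period}, there
is a positive multiple $N_1$ of $2h$ such that, for every positive multiple $N$ of
$N_1$, the number
$$N'=N(\ell+1)/n$$
is a multiple of $2h$ and
$$G(D^N)\simeq g_N,\qquad\text{where}\quad g_N=t^{N(h+1)}\otimes(\L^nW)^{-N'}.$$
The flip makes $D^N$ central in $\VC_m$ and $g_N$ central in $\PC$.

\begin{lem}\label{lem:descent}
If $N$ is a multiple of $mN_1^2$, the isomorphism $G(D^N)\simeq g_N$ is compatible
with the two flips.
\end{lem}

\begin{proof}
For $N=N_1$, the two flips differ by a monoidal automorphism of $G$. Since $G$ is
fully faithful and $V$ generates $\VC_m$, this automorphism acts on $G(L)$ by
$\xi^{\deg L}$, for some $\xi\in\CM^\times$. For $L=D^{N_1}$, both flips are the
identity, so $\xi^{mN_1}=1$. For general $N$, the scalar $\xi$ is replaced by
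$\xi^{N/N_1}$.
\end{proof}

\begin{center}
\fbox{\parbox{0.85\textwidth}{{\bf Notation.} {\it We fix a positive multiple $N$ of
$mN_1^2$. We write $\VC=\VC_m(N)$, $\CC=\CC(N)$ and $\BC=\BC(N')$. We denote by
$\bar\LC$ the orbit category $\LC/g_N$, and by $\bar\PC$ the category of $B$-modules
in $\bar\LC$.}}}
\end{center}

By Lemma~\ref{lem:descent}, $G$ induces a monoidal functor $G:\VC\to\stab\bar\PC$.
Proposition~\ref{prop:hom} remains true for this functor, as one sees by summing
over the twists of $L'$ by powers of $D^N$ and using~\eqref{eq:orbit}.
Properties~\eqref{eq:product} and~\eqref{eq:sigma} also remain true.

The central structure $\beta$ descends to $\bar\LC$, and the inclusion of $\VC_n$ in
$\LC$ induces an equivalence $\VC_n(N')\simeq\bar\LC/t$. For $M\in\VC_n$, we have
$c_{t,M}=q^{-\deg M}\beta_M^{-1}$. So $Y$ corresponds to $W^*$ with the
half-braiding of \S\ref{sub:two}. We may thus identify $\BC$ with the category of
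$B$-modules in $\bar\LC/t$.

\section{An abelian category}\label{sec:heart}

\subsection{Deformations}
Let $\bar\LC^+$ be the monoidal subcategory of $\bar\LC/t$ with the same objects and
with
$$\Hom_{\bar\LC^+}(X,X')=\bigoplus_{j\ge0}\Hom_{\bar\LC}(X,t^{-j}\otimes X').$$
Let $\FC$ be the Frobenius category of $B$-modules in $\bar\LC^+$, and let
$\DC=\stab\FC$. An object of $\FC$ is an object $X$ of $\bar\LC$ together with an
action $\sum_{j\ge0}a_j$, where $a_j:Y\otimes X\to t^{-j}\otimes X$. We think of it
as a polynomial deformation of the module $(X,a_0)$.

There are exact monoidal functors
$$\iota:\bar\PC\to\FC,\qquad\rho_0:\FC\to\bar\PC,\qquad\rho_1:\FC\to\BC.$$
The functors $\iota$ and $\rho_1$ come from the inclusions
$\bar\LC\subset\bar\LC^+\subset\bar\LC/t$, and $\rho_0$ keeps only the components
$j=0$. All three preserve free modules, so they induce monoidal triangle functors
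between the stable categories.

Let $L,L'\in\VC$. By Proposition~\ref{prop:hom}, \eqref{eq:positivity}
and~\eqref{eq:orbit}, we have
\begin{equation}\label{eq:homD}
\Hom_\DC(\iota G(L),\iota G(L')[i])=
\begin{cases}
\Hom_\VC(Z_i\otimes L,L')&\text{if $i\ge0$,}\\
0&\text{if $i<0$.}
\end{cases}
\end{equation}
For the same reasons, $\rho_1$ is bijective on these spaces when $i\ge0$.

\subsection{The heart}
Let $\HC$ be the closure of $\iota G(\VC)$ under extensions in $\DC$. By
\eqref{eq:homD} and Lemma~\ref{lem:heart}, it is an abelian category of finite
length, whose simple objects are those of $\VC$. It is a monoidal subcategory of
$\DC$, because $\iota G$ is monoidal.

\begin{lem}\label{lem:rho}
Let $M,M'\in\HC$. The map
$$\rho_1:\Hom_\DC(M,M'[i])\longrightarrow\sHom_\BC(\rho_1M,\rho_1M'[i])$$
is surjective if $i=0$ and bijective if $i\ge1$.
\end{lem}

\begin{proof}
This holds if $M$ and $M'$ are simple. The general case follows from the five lemma,
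by induction on the lengths.
\end{proof}

\subsection{Identification of the heart}
Let $M=(X,\sum a_j)\in\FC$. For $s\ge1$, the maps $a_j$ define a triangular action
of $B$ on $\bigoplus_{0\le j<s}t^{-j}\otimes X$. This gives an object of $\bar\PC$,
filtered with subquotients $t^{-j}\otimes\rho_0M$. For $s=2$, we obtain an extension
class
$$\partial_M:\rho_0M\longrightarrow z\otimes\rho_0M$$
in $\stab\bar\PC$. It is natural in $M\in\DC$, and it satisfies
\begin{equation}\label{eq:partial}
(1\otimes\partial_M)\circ\partial_M=0,\qquad
\partial_{M\otimes M'}=\partial_M\otimes1+(\gamma_{\rho_0M}\otimes1)\circ(1\otimes\partial_{M'}).
\end{equation}
The first equality holds because the two extensions are consecutive subquotients of
the object given by $s=3$. The second one is the component $j=1$
of~\eqref{eq:tensor}.

\begin{prop}\label{prop:heart}
There is a monoidal equivalence $\Psi:\HC\to\CC$.
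\end{prop}

\begin{proof}
By Proposition~\ref{prop:hom}, there is no non-zero morphism $G(L)\to G(L')[1]$ in
$\stab\bar\PC$. By induction on the length, $\rho_0$ maps $\HC$ to the essential
image of $G$, and it maps short exact sequences to split ones. Since $G$ is fully
faithful, we obtain an exact monoidal functor $\Psi:\HC\to\VC$ with
$G\Psi\simeq\rho_0$.

By Proposition~\ref{prop:hom}, $\partial_M$ is attached to a unique morphism
$a_M:V\otimes\Psi(M)\to\Psi(M)$, which is natural in $M$. By~\eqref{eq:product} and
the first equality in~\eqref{eq:partial}, $S^2V$ acts by zero. So $\Psi(M)$ is a
$\L$-module. By~\eqref{eq:sigma} and the second equality in~\eqref{eq:partial},
$$a_{M\otimes M'}=a_M\otimes1+(1\otimes a_{M'})\circ(\sigma_{\Psi(M)}\otimes1).$$
Hence $\Psi$ is an exact monoidal functor $\HC\to\CC$. It sends $\iota G(L)$ to $L$
with the zero action, so it is an equivalence on semisimple objects. We now check
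the two remaining conditions of Lemma~\ref{lem:criterion}.

Let $L,L'\in\VC$. Both $\Ext^1_\HC(\iota G(L),\iota G(L'))$ and $\Ext^1_\CC(L,L')$
are equal to $\Hom_\VC(V\otimes L,L')$. A class $\kappa$ in the first space lies in
the summand $j=1$ of~\eqref{eq:orbit}. It is thus represented by a module $M$ on
$G(L')\oplus G(L)$ for which $a_0$ is diagonal and $a_1$ is a cocycle representing
$\kappa$. The only non-zero component of $\partial_M$ is then $\kappa$. So $\Psi$ is
bijective on these $\Ext^1$-groups.

By~\eqref{eq:homD} and Lemma~\ref{lem:heart}, the group
$\Ext^2_\HC(\iota G(L),\iota G(L'))$ embeds in $\Hom_\VC(S^2V\otimes L,L')$.
Applying~\eqref{eq:product} with $L''=V\otimes L$, we see that each of its elements
is the product of two classes $a:V\otimes L\to L''$ and $a':V\otimes L''\to L'$.
Suppose that $\Psi$ kills this product. Then there is a $\L$-module with layers $L$,
$L''$, $L'$ whose two consecutive extensions are given by $a$ and $a'$. Since $S^2V$
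acts by zero on it, $a'\circ(1\otimes a)$ vanishes on $S^2V\otimes L$. So the
product is already zero in $\HC$, and $\Psi$ is injective on these $\Ext^2$-groups.
\end{proof}

\section{Comparison of the stable categories}\label{sec:comparison}

\subsection{The equivalence}
We consider the monoidal functor
$$\Phi=\rho_1\circ\Psi^{-1}:\CC\longrightarrow\stab\BC.$$
It sends short exact sequences to distinguished triangles. The connecting morphisms
are functorial, and compatible with the tensor product on both sides, because they
come from those of $\DC$.

\begin{lem}\label{lem:projective}
The functor $\Phi$ vanishes on projective objects.
\end{lem}

\begin{proof}
We construct non-zero objects $M_0,\dots,M_m$ of $\HC$ such that
$\rho_1M_i\simeq(\L^iW)[-i]$, starting from $M_0=\unb$. By~\eqref{eq:exterior},
there is a distinguished triangle in $\stab\BC$
$$\rho_1\iota G(\L^iV)\to(\L^iW)[-i]\to(\L^{i-1}W)[1-i]\to\rho_1\iota G(\L^iV)[1].$$
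By Lemma~\ref{lem:rho}, the last map lifts to a morphism
$M_{i-1}\to\iota G(\L^iV)[1]$. We take for $M_i$ the corresponding extension.

Since $\L^mW=0$, the non-zero object $Q=\Psi(M_m)$ satisfies $\Phi(Q)=0$. The
evaluation $Q^*\otimes Q\to\unb$ is surjective. So every projective object $P$ of
$\CC$ is a direct summand of $P\otimes Q^*\otimes Q$, and $\Phi(P)=0$.
\end{proof}

\begin{theo}\label{theo:main}
Let $1\le n\le h-3$. For every sufficiently divisible positive integer $N$, there is
a monoidal triangle equivalence
$$\stab\CC(N)\ \simeq\ \stab\BC\bigl(N(h-n)/n\bigr).$$
\end{theo}

\begin{proof}
By Lemma~\ref{lem:projective}, $\Phi$ induces a monoidal triangle functor
$\stab\CC\to\stab\BC$. By Proposition~\ref{prop:heart} and Lemma~\ref{lem:rho}, the
map
$$\sHom_\CC(M,M'[1])=\Ext^1_\CC(M,M')\longrightarrow\sHom_\BC(\Phi M,\Phi M'[1])$$
is bijective for all $M,M'\in\CC$. So this functor is fully faithful.

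Its essential image is a triangulated subcategory closed under tensor products and
duals. It is also closed under direct summands, since idempotents split in
$\stab\CC$. It contains $W$, because $\Phi\Psi(M_1)\simeq W[-1]$. Hence it contains
all simple objects of $\BC$, and it is equal to $\stab\BC$.
\end{proof}

\subsection{Taft algebras}
Take $n=1$ and $h\ge4$, so that $N'=N(h-1)$. Let $\omega=e^{2\pi\sqrt{-1}/N'}$. The
category $\VC_1(N')$ is that of $\ZM/N'\ZM$-graded vector spaces. Letting $K$ act in
degree $d$ by $\omega^{-d}$, we identify $\BC$ with the category of modules over the
generalized Taft algebra $A$ generated by $K$ and $x$, with
\begin{gather*}
K^{N'}=1,\qquad x^h=0,\qquad Kx=\omega xK,\\
\Delta(K)=K\otimes K,\qquad\Delta(x)=x\otimes1+K^{N'/h}\otimes x.
\end{gather*}

\begin{coro}\label{coro:taft}
The finite tensor categories $A\text{-}\mathrm{mod}$ and $\CC$ have no simple
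projective object, and their stable categories are equivalent as monoidal
triangulated categories. However,
$$\dim A=Nh(h-1)\qquad\text{and}\qquad\FPdim\CC=\frac{Nh}{1-\cos(\pi/h)}\notin\mathbb{Q}.$$
In particular, $\CC$ has no fiber functor and is not Morita equivalent to
$A\text{-}\mathrm{mod}$.
\end{coro}

\begin{proof}
The simple objects of $\VC_2(N)$ are the $S^jV\otimes D^s$, for $0\le j\le h-2$ and
$s\in\ZM/N\ZM$. They have Frobenius--Perron dimension $[j+1]$. So
$$\FPdim\CC=\FPdim(\L)\cdot N\sum_{j=1}^{h-1}[j]^2
=\bigl(2+2\cos(\pi/h)\bigr)\,\frac{Nh}{2\sin^2(\pi/h)}.$$
This number is irrational, since $h\ge4$. Finally, the Frobenius--Perron dimension
is a Morita invariant, and it is an integer in the presence of a fiber
functor~\cite{EGNO}.
\end{proof}

\subsection{Complements}
The algebra $A$ has finite representation type, but Theorem~\ref{theo:main} also
applies to wild categories. Under a finite generation hypothesis, complexity at
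least three implies wildness~\cite{BEPW}. Our wild examples have complexity one.

\begin{coro}
The unit object of $\CC$ is periodic. If $h\ge7$ and $3\le m\le h-3$, then $\CC$ has
wild representation type.
\end{coro}

\begin{proof}
By~\eqref{eq:resolution}, $\unb[-m]$ is stably isomorphic to an invertible object of
$\BC$, which has finite order. The first assertion now follows from
Theorem~\ref{theo:main}. The quiver of $\CC$ is the graph of multiplication by $V$
on the simple objects of $\VC$. So its separated quiver has spectral radius $[m]$,
and $[m]\ge[3]>2$. One of its components is therefore neither Dynkin nor Euclidean,
and $\CC$ is wild.
\end{proof}

In Corollary~\ref{coro:taft}, only one of the two categories comes from a Hopf
algebra. We do not know the answer to the following.

\medskip

\noindent{\bf Question.} {\it Can two finite dimensional Hopf algebras over $\CM$,
with no simple projective module, have equivalent monoidal stable categories without
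being gauge equivalent?}

\appendix

\section{Categorical background}\label{sec:appendix}

\subsection{Modules and stable categories}\label{sub:modules}
Let $\SC$ be a semisimple tensor category and let $Y$ be an object with a
half-braiding $\sigma_M:Y\otimes M\to M\otimes Y$. The tensor algebra $T(Y)$ is a
braided Hopf algebra in which $Y$ is primitive. Let $B$ be a graded Hopf quotient of
$T(Y)$ with finitely many non-zero components. A $B$-module $M$ is determined by its
action $a_M:Y\otimes M\to M$. The $B$-modules form a tensor category, with
\begin{equation}\label{eq:tensor}
a_{M\otimes M'}=a_M\otimes1+(1\otimes a_{M'})\circ(\sigma_M\otimes1).
\end{equation}
Its simple objects are the simple objects $L$ of $\SC$, with projective covers
$B\otimes L$. Projective and injective objects coincide and form a tensor
ideal~\cite{EGNO}.

We also consider $B$-modules in an additive monoidal category $\SC'\supset\SC$ with
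the same objects, on which $\sigma$ remains natural. A sequence of modules is
declared exact if it splits in $\SC'$. This gives a Frobenius category, whose
projective-injective objects are the direct summands of free modules. They again
form a tensor ideal.

In both cases, the stable category is triangulated~\cite{Ha} and monoidal. The
canonical isomorphisms $X\otimes\unb[1]\simeq X[1]\simeq\unb[1]\otimes X$ make
$\unb[1]$ a central object, with self-braiding $-1$ (see~\cite{SA}). A
\emph{monoidal triangle functor} is a triangle functor $\Phi$ with a monoidal
structure such that $\Phi(X)\otimes\Phi(X')\to\Phi(X\otimes X')$ is an isomorphism
of triangle functors in each variable.

\subsection{Orbit categories}\label{sub:orbit}
Let $s$ be a central invertible object of $\SC$ whose self-braiding is the identity.
The \emph{orbit category} $\SC/s$ is the monoidal category with the same objects as
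$\SC$ and with morphism spaces $\bigoplus_{j\in\ZM}\Hom_\SC(X,s^{-j}\otimes X')$. It
is semisimple if $\ZM$ acts freely on the simple objects through the powers of $s$.

Assume that the double braiding of $Y$ and $s$ in the center of $\SC$ is trivial.
Then $\sigma$ is natural on $\SC/s$. If $M$ and $M'$ are $B$-modules in $\SC$, their
space of stable morphisms as $B$-modules in $\SC/s$ is
\begin{equation}\label{eq:orbit}
\bigoplus_{j}\sHom(M,s^{-j}\otimes M').
\end{equation}
Indeed, a morphism is stably zero if and only if it factors through
$B\otimes M'\to M'$, and this can be tested on each component. The same formula
holds if we keep only the indices $j\ge0$ throughout.

\subsection{Hearts}
The first lemma follows from~\cite[1.3.13, 1.3.14 and 3.1.17]{BBD}.

\begin{lem}\label{lem:heart}
Let $\SC$ be a full additive subcategory of a triangulated category $\DC$. Assume
that $\SC$ is semisimple, with objects of finite length, and that
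$\Hom(X,X'[i])=0$ for $X,X'\in\SC$ and $i<0$. Then the closure $\HC$ of $\SC$ under
extensions is an abelian category of finite length, with the same simple objects as
$\SC$. Its short exact sequences are the distinguished triangles with terms in
$\HC$. The natural map $\Ext^i_\HC(M,M')\to\Hom_\DC(M,M'[i])$ is bijective for $i=1$
and injective for $i=2$.
\end{lem}

\begin{lem}\label{lem:criterion}
Let $\Psi$ be an exact functor between abelian categories of finite length which
restricts to an equivalence between the subcategories of semisimple objects. Assume
that, between simple objects, $\Psi$ is bijective on $\Ext^1$ and injective on
$\Ext^2$. Then $\Psi$ is an equivalence.
\end{lem}

\begin{proof}
By the five lemma and induction on the lengths, $\Psi$ is bijective on $\Hom$ and
$\Ext^1$, and injective on $\Ext^2$, for all pairs of objects. So it is fully
faithful and its essential image is closed under extensions.
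\end{proof}

\end{document}
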